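\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{cube}{Cube theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\hO}{\widehat{\mathbf{\Omega}}}
\newcommand{\hP}{\widehat{\mathbf{P}}}

\begin{document}

\begin{abstract}
Rivera and Saneblidze attach to a connected simplicial set $X$ a sequence $|\hO X|\to|\hP X|\to|X|$, built from cubes indexed by necklaces. We give a short proof of their theorem that this sequence models the Moore path fibration of $|X|$. The comparison map is the projection of an arbitrary contraction of $|\hP X|$, and the homotopy fibre is identified by inspecting corners of cubes. The resulting homotopy equivalence $|\hO X|\to\Omega|X|$ is multiplicative up to coherent homotopy. We show that it can be made strictly multiplicative if and only if $|X|$ is simply connected.
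\end{abstract}

\title[Necklaces model the path fibration]{A short proof that necklaces model the path fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Adams \cite{Adams} computed the homology of the loop space of a simply connected space by assigning to every $n$-simplex an $(n-1)$-cube of paths. His cobar construction followed the models of James \cite{James} and of Adams and Hilton \cite{AH}, and the cubes were later assembled into a space by Baues \cite{Baues}. In the presence of a fundamental group the edges must be made invertible. Hess and Tonks \cite{HT} do this formally at the level of chains, while Rivera and Zeinalian \cite{RZ} start from a Kan complex.

M. Rivera and S. Saneblidze \cite{RS} invert the edges at the level of spaces. For a connected simplicial set $X$ with realization $Y$ they define a monoid $|\hO X|$ and a sequence $|\hO X|\xrightarrow{\iota}|\hP X|\xrightarrow{\xi}Y$. Their main theorem \cite[Theorem 1]{RS} maps this sequence to the Moore path fibration $\Omega Y\to PY\to Y$, by a monoidal homotopy equivalence $\omega$ on the fibres. Its proof has three parts. They contract $|\hP X|$ by compatible deformations of its cubes, apply the Dold--Thom criterion \cite{DT} over an open cover of $Y$, and construct the comparison map by an inductive lifting procedure with equivariance conditions on the faces of every cube. Later treatments of this and closely related statements \cite{Rivera, MRZ} rest on Quillen equivalences between model categories of simplicial sets and of simplicial categories or groupoids.

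In this article we prove the theorem without the third part, and we reduce the other two to short verifications. The cells of $|\hP X|$ cancel in pairs, so this space collapses to a point. Over a simplex $\sigma$ it is obtained by attaching the product of a cube and a fibre, and at one corner of the cube the attaching map is the identity of that fibre. Together with the invertibility of edges, this is all that is needed to identify the homotopy fibre of $\xi$; no neighbourhoods are chosen, and only fibres over vertices occur. Finally, \emph{any} contraction of $|\hP X|$ projects to a comparison map, which is monoidal for a formal reason. Beyond elementary homotopy theory we quote Mather's first cube theorem on homotopy pushouts, in place of the Dold--Thom criterion, and Milnor's theorem that $\Omega Y$ has the homotopy type of a CW complex. No result of \cite{RS} is used.

The word ``monoidal'' requires care. If it is taken to mean a strict homomorphism into Moore loops, then the statement of \cite{RS} is false whenever $\pi_1Y\neq1$, because a Moore loop of positive length has no inverse. Theorem \ref{main} proves the statement for every $X$ with multiplicativity up to coherent homotopy, exhibited by two strict homomorphisms $|\hO X|\leftarrow W\to\Omega Y$ which are both homotopy equivalences. Theorem \ref{strict}, a supplement not needed for Theorem \ref{main}, proves the strict statement in every case in which it is true.

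The plan of comparing two contractible total spaces is that of \cite{AH} and \cite{RS}, and the free face used in our collapse is already singled out in \cite{RS}. Dylda and Macko \cite{DM} follow the same plan for a different model, using Quillen's Theorem B. Gluing homotopy fibres along pushouts is a classical technique \cite{Mather, Puppe}; compare the proof of James' theorem in \cite{FJM}. The normal form in Section 2 imitates Milnor's treatment of geometric realization \cite{Milnor57}, and Section 4 adapts the lifting argument of \cite{RS}.

\section{Necklaces and their cubes}

We work with compactly generated spaces and put $I=[0,1]$. Throughout, $(X,x_0)$ is a pointed connected simplicial set, $Y=|X|$, and $Y_n$ is the $n$-skeleton of $Y$. The first and last vertices of a simplex $\sigma$ are $\min\sigma$ and $\max\sigma$. This section recalls the spaces of \cite[\S\S3.3--3.5]{RS}, in coordinates, and records their cells.

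\subsection{The spaces $|\hP X|$ and $|\hO X|$}
Let $Z(X)$ be obtained from $X$ by adjoining, for each nondegenerate edge $a$, an edge $a^{op}$ in the opposite direction, and put $(a^{op})^{op}=a$. A \emph{letter} $[\sigma;t]$ is an $n$-simplex $\sigma$ of $Z(X)$ with weights $t_0,\dots,t_n\in I$ on its vertices, where $t_n=0$. We regard $t$ as a point of $I^n$. A \emph{word} is a string of letters
\[
[\sigma_0;t^0]\,[\sigma_1;t^1]\cdots[\sigma_k;t^k],\qquad k\geq0,\quad \max\sigma_{i-1}=\min\sigma_i,\quad\max\sigma_k=x_0 .
\]
The first letter is the \emph{head} and is required to have $\sigma_0\in X$. The other letters are the \emph{beads} and are required to have first weight $0$. The weights that are not required to vanish are \emph{free}. The sequence $(\sigma_0;\sigma_1,\dots,\sigma_k)$ is the \emph{necklace} of the word. The words with a given necklace form a cube, whose coordinates are the free weights.

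The space $E=|\hP X|$ is the quotient of the disjoint union of these cubes by the following relations, which may be applied anywhere in a word.
\begin{itemize}
\item[(R1)] A vertex with free weight $t_i=1$ is deleted:
\[[\sigma;t]=[\partial_i\sigma;t_0,\dots,\widehat{t_i},\dots,t_n].\]
\item[(R2)] A letter is cut at a vertex with free weight $t_i=0$:
\[[\sigma;t]=[\sigma|_{0,\dots,i};t_0,\dots,t_i]\,[\sigma|_{i,\dots,n};t_i,\dots,t_n].\]
\item[(R3)] A repeated vertex keeps the smaller weight:
\[[s_i\sigma;t]=[\sigma;t_0,\dots,\min(t_i,t_{i+1}),\dots,t_{n+1}].\]
\item[(R4)] A bead on a $0$-simplex is erased, and so are two consecutive beads on opposite edges $a,a^{op}$.
\end{itemize}
In the notation of \cite{RS}, (R1) and (R2) are the faces $d^1$ and $d^0$. Relation (R3) comprises the cubical degeneracies and the connections, and it implies the rule that moves a degeneracy from the end of one letter to the start of the next. Relation (R4) gives the units and the inverses.

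For a vertex $x$, let $F_x$ be defined in the same way from strings of beads, without a head, running from $x$ to $x_0$. Then $M=F_{x_0}$ is $|\hO X|$. Juxtaposition makes $M$ a topological monoid, whose unit $e$ is the empty string, and gives a right action of $M$ on $E$. For a nondegenerate edge $a$, prefixing the bead on $a$ is a homeomorphism
\begin{equation}\label{edge}
F_{\max a}\xrightarrow{\ \cong\ }F_{\min a},
\end{equation}
whose inverse prefixes the bead on $a^{op}$.

\subsection{The cells}
A necklace is \emph{reduced} if its simplices are nondegenerate and (R4) does not apply to it. A word is \emph{normal} if its necklace is reduced and its free weights lie in $(0,1)$.

\begin{proposition}\label{cells}
Each point of $E$ is represented by exactly one normal word, and $E$ is a CW complex whose cells are the cubes of the reduced necklaces. The same holds for each $F_x$.
\end{proposition}

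\begin{proof}
Given a word, first delete all vertices of weight $1$ and cut at all free weights $0$. Next write each simplex uniquely as an iterated degeneracy of a nondegenerate one and apply (R3). Finally erase the beads on $0$-simplices and cancel opposite edges; as in a free group, the order of cancellation is immaterial. The result is an equivalent normal word, and a normal word is left unchanged.

The two sides of (R1) or (R2) agree after the first step, and those of (R4) agree after the last. The two sides of (R3) agree after the first step if $t_i$ or $t_{i+1}$ is $1$. If $t_i=t_{i+1}=0$, they then differ by a bead on a degenerate edge, which later disappears. In the remaining case they then differ by one application of (R3), and so agree after the second step. Hence equivalent words have the same normal form.

By (R1) and (R2), each facet of a $d$-dimensional cube is identified with the cube of a necklace of dimension $d-1$. By (R3) and (R4), each cube maps to $E$ through a continuous map to a reduced cube of no greater dimension. By induction on $d$, the reduced cubes therefore attach to form a CW complex with the same points as $E$, into which every cube maps continuously. Its topology is thus the quotient topology of $E$. The proof for $F_x$ is the same.
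\end{proof}

We identify $F_x$ with the subcomplex of $E$ whose cells have head $x$. For $x=x_0$ this is the inclusion $\iota:M\to E$. Let $E_n$ be the subcomplex whose cells have heads of dimension at most $n$. Then $E_0=\bigsqcup_xF_x$, and by Proposition \ref{cells} the space $E_n$, $n\geq1$, is the pushout of
\begin{equation}\label{push}
E_{n-1}\longleftarrow\bigsqcup_\sigma\partial I^n\times F_{\max\sigma}\longrightarrow\bigsqcup_\sigma I^n\times F_{\max\sigma}.
\end{equation}
Here $\sigma$ runs over the nondegenerate $n$-simplices of $X$, and the left map is $(t,u)\mapsto[\sigma;t]\,u$.

\subsection{The projection $\xi$}
Let $\psi:I^n\to|\Delta^n|$ have barycentric coordinates
\[
\psi(t)_i=m_{i-1}-m_i\quad(0\leq i\leq n),\qquad m_{-1}=1,\quad m_i=\min(t_0,\dots,t_i).
\]
If $t_i=1$, the $i$-th coordinate vanishes and the others are those obtained by omitting $t_i$. If $t_i=0$, the coordinates after the $i$-th vanish. Replacing $t_i,t_{i+1}$ by their minimum adds the two corresponding coordinates. Hence
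\[
\xi:E\to Y,\qquad\xi([\sigma;t]\,u)=|\sigma|(\psi(t)),
\]
is well defined. It satisfies $\xi(F_x)=x$, $\xi(E_n)\subset Y_n$ and
\begin{equation}\label{inv}
\xi(zm)=\xi(z)\qquad(z\in E,\ m\in M).
\end{equation}
The map $\psi$ sends $\partial I^n$ into $|\partial\Delta^n|$. The preimage of the open simplex is $\{1>t_0>\dots>t_{n-1}>0\}$, and $\psi$ maps this set homeomorphically onto it. So $\psi$ has degree $\pm1$ and restricts to a homotopy equivalence $\partial I^n\to|\partial\Delta^n|$.

\begin{remark}
In \cite{RS} the map $\psi$ is specified by naming the face of the simplex that receives each face of the cube. Any two such maps are linearly homotopic as maps of pairs. What follows therefore applies to every such choice for which $\xi$ is well defined.
\end{remark}

\section{Comparison with the based path space and the based loop space}

\subsection{The total space and the homotopy fibre}
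Recall that a commutative square, viewed as a map from $B'\to B$ to $A'\to A$, is a \emph{homotopy pullback} if it induces weak equivalences between the homotopy fibres of these two maps. It suffices to check this over one point in each path component of $B$. We use the following general fact \cite[Theorem 18]{Mather}; see also \cite{Puppe} and \cite[Tag 011Q]{Kerodon}.

\begin{cube}
Consider a commutative cube of CW complexes whose top and bottom faces exhibit $D'$ and $D$ as homotopy pushouts of the rows of
\[
\begin{array}{ccccc}
A'&\longleftarrow&B'&\longrightarrow&C'\\
\downarrow&&\downarrow&&\downarrow\\
A&\longleftarrow&B&\longrightarrow&C.
\end{array}
\]
If the two squares shown are homotopy pullbacks, then so is the square formed by $A'\to A$ and $D'\to D$.
\end{cube}

\begin{proposition}\label{fibre}
(i) The space $E$ is contractible.

(ii) For each vertex $x$, the inclusion of $F_x$ in the homotopy fibre of $\xi$ over $x$ is a weak equivalence.
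\end{proposition}

\begin{proof}
(i) Define the \emph{size} of a word or a necklace to be $\sum_i(\dim\sigma_i)^2$. Passing to the normal form does not increase the size. Deleting a vertex lowers it, and deleting or cutting at an inner vertex of a letter lowers it by at least $2$.

Apart from $e$, the cells of $E_0$ are the cubes $I^w$ of the nonempty reduced sequences of beads $w=(\sigma_1,\dots,\sigma_k)$. Define $c_w:I\times I^w\to E$ as follows.
\begin{itemize}
\item[(a)] If $\sigma_1\in X$, then $c_w(s,u)$ is obtained from $u$ by making its first bead the head, with first weight $s$.
\item[(b)] If $\sigma_1=a^{op}$ with $a\in X$, then $c_w(s,u)=[a;1-s,0]\,u$.
\end{itemize}
In both cases $c_w(0,u)=u$. The maps $c_w$ parametrize the cells outside $E_0$, each exactly once: (b) gives those in which a head $a$ is followed by $a^{op}$, and (a) gives all the others.

Let $K_r$ be the union of $e$ and of the open cells of $I^w$ and $c_w$ for all $w$ of size at most $r$. It contains every word of size at most $r$. For $w$ of size $r$, put $J=(\{1\}\times I^w)\cup(I\times\partial I^w)$. We claim that $c_w(J)\subset K_{r-1}$. In case (a), the word $c_w(s,u)$ has size $r$, and on $J$ this is lowered by a deletion or by a cut at an inner vertex. In case (b) the word has size $r+1$. This is lowered by at least $2$ when $u\in\partial I^w$, and also when $s=1$, since the head then becomes a bead $a$ which cancels $a^{op}$.

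Thus $K_r$ is a subcomplex, obtained from $K_{r-1}$ by attaching the cubes $I\times I^w$ along their deformation retracts $J$. Since $K_0=\{e\}$, every $K_r$ is contractible. Each compact subset of the CW complex $E$ lies in some $K_r$, so $E$ is contractible.

(ii) We prove the assertion for $\xi:E_n\to Y_n$ by induction on $n$. This suffices, since a compact subset of the homotopy fibre of $E\to Y$ lies in that of some $E_n\to Y_n$. The case $n=0$ is clear. For $n\geq1$ consider
\[
\begin{array}{ccccc}
E_{n-1}&\longleftarrow&\bigsqcup_\sigma\partial I^n\times F_{\max\sigma}&\longrightarrow&\bigsqcup_\sigma I^n\times F_{\max\sigma}\\[1mm]
{\scriptstyle\xi}\downarrow\ &&\downarrow&&\downarrow\\[1mm]
Y_{n-1}&\overset{|\sigma|\psi}{\longleftarrow}&\bigsqcup_\sigma\partial I^n&\longrightarrow&\bigsqcup_\sigma I^n,
\end{array}
\]
where the unnamed vertical maps are projections. The top row has homotopy pushout $E_n$ by \eqref{push}. The bottom row has homotopy pushout $Y_n$, because $\psi$ is a homotopy equivalence on the cube and on its boundary. The map $\xi:E_n\to Y_n$ completes a commutative cube.

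The right square is clearly a homotopy pullback. By the inductive hypothesis, the left square can be tested on the actual fibres over corners of $I^n$. At the corner $t_0=\dots=t_{n-1}=1$ the head $[\sigma;t]$ is the vertex $\max\sigma$, so the map of fibres is the identity of $F_{\max\sigma}$. This is enough if $n\geq2$, as $\partial I^n$ is connected. If $n=1$ there is one other point, $t_0=0$, and there the map of fibres is the homeomorphism \eqref{edge}.

By the cube theorem, the homotopy fibre of $E_{n-1}\to Y_{n-1}$ over $x$ maps by a weak equivalence to that of $E_n\to Y_n$. This completes the induction.
\end{proof}

\subsection{Monoidal maps}
For a pointed space $B$, let $PB$ be the space of Moore paths $\gamma:[0,r]\to B$ ending at the base point. It is contractible, and $\gamma\mapsto\gamma(0)$ is a Hurewicz fibration with fibre $\Omega B$. We write $\gamma\cdot\delta$ for $\gamma$ followed by $\delta$, and call a path of length $0$ \emph{trivial}. A \emph{trivial fibration} is a Hurewicz fibration that is a homotopy equivalence. Such maps are stable under pullback and have the lifting property for closed cofibrations.

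\begin{example}
For $X=\Delta^1/\partial\Delta^1$, the map $\xi$ is the universal covering $\mathbb R\to S^1$ and $M=\mathbb Z$. Lengths of Moore loops are additive and nonnegative, so every homomorphism $\mathbb Z\to\Omega S^1$ is constant. Hence no homotopy equivalence $M\to\Omega Y$ is a homomorphism.
\end{example}

\begin{definition}\label{monoidal}
A unit-preserving map $\omega:M\to N$ between topological monoids is \textbf{monoidal} if there are homomorphisms of topological monoids
\[
M\xleftarrow{\ \varepsilon\ }W\xrightarrow{\ \lambda\ }N
\]
such that $\varepsilon$ is a trivial fibration and $\omega=\lambda h$ for some section $h$ of $\varepsilon$.
\end{definition}

A monoidal map satisfies $\omega(mm')\simeq\omega(m)\omega(m')$ with all higher coherences; see Remark \ref{coherent}.

\subsection{The comparison map}
We can now prove the theorem of Rivera and Saneblidze.

\begin{theorem}\label{main}
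For every pointed connected simplicial set $X$ with $Y=|X|$, there is a commutative diagram
\[
\begin{array}{ccc}
|\hO X|&\overset{\omega}{\longrightarrow}&\Omega Y\\
{\scriptstyle\iota}\downarrow\ &&\downarrow\\
|\hP X|&\overset{p}{\longrightarrow}&PY\\
{\scriptstyle\xi}\downarrow\ &&\ \downarrow{\scriptstyle\pi}\\
|X|&\overset{Id}{\longrightarrow}&Y
\end{array}
\]
whose right column is the Moore path fibration, such that $\omega$ is a monoidal homotopy equivalence. Moreover, every map $p$ with $\pi p=\xi$ restricts to a homotopy equivalence $|\hO X|\to\Omega Y$.
\end{theorem}

\begin{proof}
Let $\varepsilon:PE\to E$ be the Moore path fibration of $(E,e)$. By Proposition \ref{fibre}(i) it is a trivial fibration, so it has a section $h$ with $h(e)$ trivial. Put
\[
p(z)=\xi\circ h(z).
\]
Then $\pi p=\xi$. Since $\xi(M)=x_0$, the map $p$ restricts to $\omega:M\to\Omega Y$, and the diagram commutes.

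Any map $p:E\to PY$ over $Y$ is a map between contractible spaces, so it induces a weak equivalence between the homotopy fibres of $\xi$ and $\pi$ over $x_0$. The inclusions of $M$ and $\Omega Y$ in these homotopy fibres are weak equivalences, by Proposition \ref{fibre}(ii) and because $\pi$ is a fibration. Hence $\omega$ is a weak equivalence. Now $M$ is a CW complex, and the loop space of a CW complex has the homotopy type of one \cite{Milnor59}. By Whitehead's theorem $\omega$ is a homotopy equivalence.

Finally let $W=\varepsilon^{-1}(M)$, the space of Moore paths in $E$ from a point of $M$ to $e$. For $\gamma,\delta\in W$, the translate $\gamma\,\delta(0)$ of $\gamma$ under the right action of $M$ runs from $\gamma(0)\delta(0)$ to $\delta(0)$. Put
\[
\gamma*\delta=(\gamma\,\delta(0))\cdot\delta .
\]
The trivial path is a unit for this product, and both bracketings of $\gamma*\delta*\eta$ equal $(\gamma\,\delta(0)\eta(0))\cdot(\delta\,\eta(0))\cdot\eta$. So $W$ is a topological monoid. The trivial fibration $\varepsilon:W\to M$ is a homomorphism, and by \eqref{inv} so is $\lambda:W\to\Omega Y$, $\lambda(\gamma)=\xi\circ\gamma$. Since $\omega=\lambda\circ h|_M$ and $\omega(e)$ is trivial, $\omega$ is monoidal.
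\end{proof}

\begin{remark}\label{coherent}
A monoidal map is strongly homotopy multiplicative in the sense of Sugawara \cite{Sugawara}, that is, an $A_\infty$-map. Starting from $h_1=h$, construct lifts $h_k:M^k\times I^{k-1}\to W$ of the multiplication $M^k\to M$ as follows. Prescribe $h_k$ to be $h_{k-1}(\dots,m_im_{i+1},\dots)$ where the $i$-th coordinate of the cube is $0$, and to be the product of $h_i$ and $h_{k-i}$ where it is $1$. These values agree on overlaps by induction, and they extend because $\varepsilon$ is a trivial fibration. The maps $\lambda h_k$ are the required homotopies. In particular, the map $\omega$ of Theorem \ref{main} induces an isomorphism of Pontryagin rings.
\end{remark}

\section{Strictly multiplicative models for the based loop space}

We conclude by determining when the homotopies of Remark \ref{coherent} can be dispensed with.

\begin{theorem}\label{strict}
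The diagram of Theorem \ref{main} can be chosen with $\omega$ a homomorphism if and only if $Y$ is simply connected.
\end{theorem}

\begin{proof}
Every component of $M$ contains a $0$-cell, which is a string of edges and hence invertible. A homomorphism sends it to the only invertible Moore loop, the trivial one. So if $\omega$ is a homomorphism and a homotopy equivalence, then $\Omega Y$ is connected.

Conversely, let $Y$ be simply connected. Then $Y_1\to Y$ is null-homotopic relative to $x_0$. By homotopy extension there is a homotopy $H$, fixing $x_0$, from the identity of $Y$ to a map $f$ with $f(Y_1)=x_0$. Choose $\ell:Y\to I$ vanishing exactly at $x_0$, and let $g(y)$ be the path $H(y,-)$ rescaled to length $\ell(y)$. Then $g$ is continuous and $g(x_0)$ is trivial.

Let $E'$ be defined like $E$, but with words ending at arbitrary vertices. Let $E'_{\leq n}$ be the subcomplex of words all of whose simplices have dimension at most $n$. We construct $q:E'\to PY$ such that
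\begin{equation}\label{q}
\pi q=f\xi\qquad\text{and}\qquad q(zu)=q(z)\cdot q(u)
\end{equation}
whenever $u$ is a string of beads starting at the last vertex of $z$. The concatenation makes sense because $f\xi(u)=x_0$. On $E'_{\leq1}$ let $q$ be trivial.

Suppose that $q$ is defined on $E'_{\leq n-1}$, where $n\geq2$, and let $\sigma$ be a nondegenerate $n$-simplex. By (R1) and (R2), $q([\sigma;t])$ is already defined on the union of the facets of $I^n$ other than $t_0=0$. Since $\pi$ is a fibration, it extends to a lift $q_\sigma:I^n\to PY$ of $f\circ|\sigma|\circ\psi$. Give every letter $[\sigma;t]$, head or bead, the value $q_\sigma(t)$, and define $q$ on a normal word of $E'_{\leq n}$ by concatenating the values of its letters. The normal form of a product of normal words arises by cancelling edges, whose values are trivial, so \eqref{q} holds. By construction $q([\sigma;t])=q_\sigma(t)$ for all $t\in I^n$. On each closed cube $q$ is therefore a concatenation of continuous maps, so it is continuous. This completes the induction.

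Put $p(z)=g(\xi z)\cdot q(z)$ for $z\in E$. Then $\pi p=\xi$, and $\omega=p|_M=q|_M$ is a homomorphism by \eqref{q}. It is a homotopy equivalence by the last assertion of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem{AH} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{Baues} H. J. Baues, \emph{Geometry of loop spaces and the cobar construction}, Mem. Amer. Math. Soc. 25 (1980), no. 230.

\bibitem{DT} A. Dold and R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958), 239--281.

\bibitem{DM} S. Dylda and T. Macko, \emph{Universal assembly and cellular loop spaces on regular CW complexes}, arXiv:2606.05051.

\bibitem{FJM} P. Fantham, I. James and M. Mather, \emph{On the reduced product construction}, Canad. Math. Bull. 39 (1996), 385--389.

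\bibitem{HT} K. Hess and A. Tonks, \emph{The loop group and the cobar construction}, Proc. Amer. Math. Soc. 138 (2010), 1861--1876.

\bibitem{James} I. M. James, \emph{Reduced product spaces}, Ann. of Math. 62 (1955), 170--197.

\bibitem{Kerodon} J. Lurie, \emph{Kerodon}, \texttt{https://kerodon.net}.

\bibitem{Mather} M. Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. 28 (1976), 225--263.

\bibitem{Milnor57} J. Milnor, \emph{The geometric realization of a semi-simplicial complex}, Ann. of Math. 65 (1957), 357--362.

\bibitem{Milnor59} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.

\bibitem{MRZ} E. Minichiello, M. Rivera and M. Zeinalian, \emph{Categorical models for path spaces}, Adv. Math. 415 (2023), 108898; arXiv:2201.03046.

\bibitem{Puppe} V. Puppe, \emph{A remark on ``homotopy fibrations''}, Manuscripta Math. 12 (1974), 113--120.

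\bibitem{Rivera} M. Rivera, \emph{Adams' cobar construction revisited}, Doc. Math. 27 (2022), 1213--1223.

\bibitem{RS} M. Rivera and S. Saneblidze, \emph{A combinatorial model for the path fibration}, arXiv:1706.00983.

\bibitem{RZ} M. Rivera and M. Zeinalian, \emph{Cubical rigidification, the cobar construction and the based loop space}, Algebr. Geom. Topol. 18 (2018), 3789--3820.

\bibitem{Sugawara} M. Sugawara, \emph{On the homotopy-commutativity of groups and loop spaces}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 33 (1960/61), 257--269.

\end{thebibliography}

\end{document}
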